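\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{{\bf k}}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\td}{trdeg}

\begin{document}

\title[Symplectic and Euclidean spaces with arbitrary parameters]
{Spectra of quantum symplectic and Euclidean spaces with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Primitive spectrum, quantized algebra, topological quotient}

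\begin{abstract}
A necessary and sufficient condition is given for the primitive spectrum of a filtered algebra to be the topological quotient of an affine space by an algebraic family of ideals. It follows that the prime and primitive spectra of Horton's algebras, which include the quantum symplectic and Euclidean $2n$-spaces, are topological quotients of affine $2n$-space for all parameters, roots of unity included, and in every characteristic. The analogous statement is proved for every quantum nilpotent algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Brown and Goodearl conjectured in \cite[II.10.12]{BrGo} that the primitive spectrum of a generic quantized coordinate ring is a topological quotient of the classical variety. Goodearl and Letzter \cite{GoLet2} proved this for quantum affine spaces whose parameters generate a group avoiding $-1$. Oh \cite[Corollary 4.18]{Oh} proved it for the algebras $K_{n,\Gamma}^{P,Q}$ of Horton \cite{Hor}, among which are the quantum symplectic and Euclidean $2n$-spaces. That theorem has three hypotheses: the base field has characteristic zero, no $p_iq_i^{-1}$ is a root of unity, and the group generated by the parameters avoids $-1$. The purpose of this paper is to remove all three (Theorem 5.5).

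Oh's map passes through the Poisson spectrum of a classical limit, as in the program surveyed in \cite{Go}, and it is assembled from finitely many torus strata. When some $p_iq_i^{-1}$ is a root of unity there can be infinitely many torus invariant prime ideals, and the algebra may satisfy a polynomial identity in some variables while remaining generic in others. We proceed differently and regard primitive ideals as points of the Hilbert schemes of Artin and Zhang \cite{AZ}. For a filtered prime algebra $R$ we show that some algebraic family of ideals makes $\prim R$ a topological quotient of $\kk^N$, where $N\geq\GK R$, if and only if $\prim R$ is constructible in the Hilbert schemes and some family on an affine space has dense image (Theorem 4.1). For a connected graded algebra the second condition is a unirationality condition.

The criterion has two further consequences. The conjecture holds for every quantum nilpotent algebra in the sense of \cite{LLR,GoYa}, in any characteristic and whatever torsion occurs among its parameters (Theorem 5.2). Its conclusion also holds for prime connected graded algebras which are finite over a unirational center, such as quantum matrices at roots of unity (Corollary 5.1). Our maps are not explicit, and we claim neither that they are torus equivariant nor that they factor through a Poisson spectrum. In particular we do not extend the homeomorphism in \cite[Theorem 4.14]{Oh}. The geometric part of the proof draws on the work on images of affine spaces in \cite{Ar1,Ar2,Fo,Ku}.

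Section 1 describes the topology of $\prim R$ by an order on the Hilbert schemes. Section 2 shows that finitely many smooth families account for all specializations of primitive ideals. Section 3 contains three lemmas on morphisms, which are used in Section 4 to combine these families into one family on $\kk^N$. Section 5 applies the result to quantized algebras.

\medskip
Throughout, $\kk$ is an algebraically closed field of any characteristic. Varieties are reduced, may be reducible, and are identified with their $\kk$-points. In Sections 1--4, $R$ is a prime $\kk$-algebra of finite Gelfand--Kirillov dimension with an exhaustive filtration $\kk=R_0\subseteq R_1\subseteq\cdots$ by finite dimensional subspaces. We assume that $\gr R$ is strongly noetherian, that is, $\gr R\otimes B$ is noetherian for every commutative noetherian $\kk$-algebra $B$. A connected graded algebra is filtered by degree. We put $Y=\prim R$.

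\section{Families of primitive ideals}

Let $B$ be an affine commutative domain. By \cite[Theorem 0.1]{ASZ}, a finitely generated $\gr R\otimes B$-module becomes flat over $B$ after a nonzero element of $B$ is inverted. Passing to associated graded modules, we see that a finitely generated $R\otimes B$-module becomes projective over such a localization of $B$. We refer to this as generic flatness. It implies that $R\otimes B$ is a Jacobson ring whose simple modules have endomorphism ring $\kk$ \cite[Chapter 9]{McRo}. Thus the primitive ideals of $R\otimes B$ are the ideals
$$(P,b)=\{r\ |\ r(b)\in P\},\qquad P\in Y,\ b\in\max B,$$
and $R/P$ has extended centroid $\kk$ for $P\in Y$.

\begin{defn}
For a function $h:\mathbb N\to\mathbb N$, let $\HH_h$ be the set of sequences $p=(p_m)$ of subspaces $p_m\subseteq R_m$ of codimension $h(m)$ such that $R_ip_m+p_mR_i\subseteq p_{m+i}$. Set
$$\HH=\biguplus_h\HH_h,\qquad I(p)=\bigcup_mp_m,\qquad e(p)=\limsup_m\frac{\log(1+h(m))}{\log m}.$$
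Write $p\leq q$ if $p_m\subseteq q_m$ for all $m$. An ideal $I$ is identified with the point $(I\cap R_m)_m$ of $\HH$.
\end{defn}

The points of $\HH$ are the graded ideals of the Rees algebra of $R$, which is strongly noetherian. Over a strongly noetherian connected graded algebra, the flat families of cyclic graded modules with a given Hilbert function are represented by a projective scheme \cite[Theorem E4.3]{AZ}. Being two-sided is a closed condition. Hence $\HH_h$ is a projective variety, and a morphism into $\HH_h$ is the same as a sequence of subbundles $p_m$ as above. The relation $\leq$ is closed in each $\HH_h\times\HH_{h'}$, and it is equality when $h=h'$. For a proper ideal $I$, we have $p\leq I$ if and only if $I(p)\subseteq I$, and $e(I)=\GK R/I$. Also $\GK R/I(p)\leq e(p)$ when $I(p)\ne R$.

Constructible subsets of $\HH$ are required to lie in finitely many $\HH_h$, and $\overline C$ always denotes Zariski closure. Constructible sets, maps with constructible graph and the relation $\leq$ extend to points over any algebraically closed field containing $\kk$.

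By a {\it valued field} we mean an algebraically closed field $K$ with a valuation ring $V$ such that $\kk\subseteq V\neq K$. Its residue field is written $\kappa$, and $\tilde\xi$ denotes the reduction of a $V$-point $\xi$. Note that $\HH_h(K)=\HH_h(V)$. Let $\KK$ be the algebraic closure of $\kk((\tau))$. A point $\xi$ over the valuation ring of $\KK$ is called an {\it arc} with center $\tilde\xi$. If $C$ is constructible, then $\overline C$ is the set of centers of the arcs lying in $C(\KK)$.

\begin{defn}
The spectrum $Y$ is {\it bounded} if it is a constructible subset of $\HH$. A {\it family} on a variety $X$ is a map $g:X\to Y$ with constructible graph in $X\times\HH$ such that
$$W_g=\{(x,p)\ |\ p\leq g(x)\}$$
is closed in every $X\times\HH_h$. It is {\it dense} if $\bigcap_xg(x)=0$.
\end{defn}

A morphism into $\HH_h$ with values in $Y$ is a family, and families pull back along morphisms.

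\begin{lem}
(a) A family is continuous for the Jacobson topology of $Y$.

(b) A map $g:X\to Y$ with constructible graph is a family if and only if $\widetilde{g(\xi)}\leq g(\tilde\xi)$ for all arcs $\xi$.

(c) Let $\phi:X\to\HH_h$ be a morphism and $g'$ a family on a closed subset $X'$. If $\phi(X\setminus X')\subseteq Y$ and $\phi\leq g'$ on $X'$, then the map $g$ equal to $g'$ on $X'$ and to $\phi$ elsewhere is a family.
\end{lem}
\begin{proof}
(a) The set $\{x\ |\ I\subseteq g(x)\}$ is the fiber of $W_g$ over $I$.

(b) If $W_g$ is closed, it contains the center of the arc $(\xi,g(\xi))$. Conversely, if $(\xi,p)$ is an arc in $W_g(\KK)$, then $\tilde p\leq\widetilde{g(\xi)}\leq g(\tilde\xi)$. So $W_g$ is closed.

(c) We have $W_g=\{(x,p)\ |\ p\leq\phi(x)\}\cup W_{g'}$.
\end{proof}

\begin{lem}
Let $B$ be an irreducible affine variety and let $C\subseteq Y\times B$ be constructible in $\HH\times B$. If a primitive ideal $\mathcal Q=(P,b)$ of $R\otimes\OO(B)$ contains the intersection of the members of $C$, then $(p,b)\in\overline C$ for some $p\leq P$.
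\end{lem}
\begin{proof}
Since $\mathcal Q$ is prime, we may assume that $C\subseteq\HH_h\times B$. Embed $\HH_h$ in $\mathbb P^l$. Let $J$ be the graded ideal of $R\otimes\OO(B)[z_0,\dots,z_l]$ whose homogeneous elements are the forms $r$ with $r(p',b')\in I(p')$ for all $(p',b')\in\overline C$. Let $J'$ be its image in $(R/P)[z_0,\dots,z_l]$.

Suppose that no $p$ as in the statement exists. Then for each $z\in\mathbb P^l$ some form in $J'$ is nonzero at $z$. Indeed, by Serre's theorem the values at $(z,b)$ of the forms in $J$ span $I(z)$ if $(z,b)\in\overline C$, and span $R$ otherwise. Write this form as $\sum u_i\varphi_i$ with $u_i\in R/P$ linearly independent, $\varphi_i$ scalar forms and $\varphi_1(z)\neq0$. As $R/P$ has extended centroid $\kk$, some operator $u\mapsto\sum a_jub_j$ kills all $u_i$ with $i>1$ but not $u_1$ \cite[Theorem 2.3.3]{BMM}. Thus $u\varphi_1\in J'$ for some $u\neq0$. Because $R/P$ is prime, the scalar forms with this property are the homogeneous elements of an ideal. This ideal has no zero in $\mathbb P^l$, so it contains all the monomials $\mu_1,\dots,\mu_s$ of some degree.

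Hence $J$ contains elements $\rho_i=\sum_ja_{ij}\mu_j$, $1\leq i\leq s$, where $a_{ij}\in R\otimes\OO(B)$ lies in $\mathcal Q$ exactly when $i\neq j$. For $i>1$ choose $x$ with $a_{11}xa_{ii}\notin\mathcal Q$, and replace $\rho_i$ by $a_{11}x\rho_i-\rho_1xa_{i1}$. This eliminates $\mu_1$ and leaves a system of the same kind. Repeating the process in a suitable order, we obtain for each $j$ an element $a_j\notin\mathcal Q$ with $a_j\mu_j\in J$. At every point of $C$ some $\mu_j$ is nonzero, so every member of $C$ contains some $a_j$. The product of the ideals $\langle a_j\rangle$ is therefore contained in $\mathcal Q$, a contradiction.
\end{proof}

For $C\subseteq Y$ write $P_C=\bigcap_{P\in C}P$.

\begin{lem}
(a) If $C\subseteq Y\cap\HH_h$ is irreducible and locally closed in $\HH_h$, then $\dim C+e(P)\leq\GK R/P_C$ for $P\in C$.

(b) Assume that $Y$ is bounded. Let $L\subseteq K$ be algebraically closed extensions of $\kk$, and let $p\in\HH(L)$ and $c\in Y(K)$ satisfy $p\leq c$. Then
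$$\td(L(c)/L)+e(c)\leq e(p).$$
If $p\in Y(L)$ and $p\neq c$, the right side can be replaced by $e(p)-1$.
\end{lem}
\begin{proof}
(a) The ideal $P_C$ is prime by Lemma 1.3(a). We use induction on $\dim C$, the case of a point being clear. Let $C'\subset C$ be closed, irreducible and of codimension one. By Lemma 1.4 with $B$ a point, and since $\leq$ is equality on $\HH_h$, no member of $C\setminus C'$ contains $P_{C'}$. Thus $P_{C'}\supsetneq P_C$, and $\GK R/P_{C'}\leq\GK R/P_C-1$ by \cite[Proposition 3.15]{KrLe}.

(b) Let $p$ be a $\kk$-point and let $C$ be as in (a), with all members $\geq p$. Then $\GK R/P_C\leq\GK R/I(p)\leq e(p)$. Suppose that $p\in Y\setminus C$. If $P_C=p$, Lemma 1.4 gives $q\in\overline C$ with $q\leq p$. Also $q\geq p$, so $p\in\HH_h$ and $C=\{p\}$, which is false. Hence $\GK R/P_C\leq e(p)-1$ in this case. By (a), these inequalities bound the dimensions of the closed fibers of the constructible relations $p\leq c$ and $p<c$ over $p$. The same bounds then hold for all fibers.
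\end{proof}

\section{Lifting of specializations}

In this section $Y$ is bounded. Fix a partition of $Y$ into finitely many locally closed affine subvarieties of $\HH$, called pieces. We use Robinson's theorem \cite{Ro} that the theory of algebraically closed nontrivially valued fields is model complete. Every valued field contains a copy of $\overline{\kk(\tau)}$, so all valued fields satisfy the same first order sentences with parameters in $\kk$.

\begin{defn}
A {\it specialization} over a valued field $K$ is a pair $(a,b)$ with $a\in Y(K)$, $b\in Y(\kappa)$ and $\tilde a\leq b$. A family $g$ on $X$ {\it lifts} it if $g(\xi)=a$ and $g(\tilde\xi)=b$ for some $\xi\in X(V)$.
\end{defn}

\begin{lem}
Let $K$ be a valued field, $p\in\HH_h(K)$ and $b\in Y(\kappa)$. If $\tilde p\leq b$, then there is $a\in Y(K)$ with $p\leq a$ and $\tilde a\leq b$.
\end{lem}
\begin{proof}
The statement is first order, so we may take $K=\overline{\kk(\tau)}$ and $\kappa=\kk$. Then $p$ is a morphism from a smooth irreducible affine curve $B$, and the valuation is centered at a point $\beta_0\in B$. We may assume that the ideal of $\beta_0$ has a generator $t$. The algebra
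$$M=\varinjlim_m\,(R_m\otimes\OO(B))/p_m$$
is a quotient of $R\otimes\OO(B)$ and is flat over $\OO(B)$, so $M\subseteq M[t^{-1}]$. The primitive ideals of $M[t^{-1}]$ correspond to the points of
$$C=\{(P,\beta)\in Y\times B\ |\ \beta\neq\beta_0,\ p(\beta)\leq P\}.$$
Since $M[t^{-1}]$ is noetherian and Jacobson, the intersection of the members of $C$ is nilpotent in $M$. Hence it lies in $(b,\beta_0)$. Lemma 1.4 gives $q\leq b$ with $(q,\beta_0)\in\overline C$. Choose an irreducible curve through this point with generic point in $C$. It dominates $B$, and so yields $a\in Y(K)$ with $p\leq a$ and $\tilde a=q$.
\end{proof}

Let $V\supseteq\kk$ be a valuation ring with algebraically closed fraction field. For a prime $\fq$ of $V$, let $\kappa(\fq)$ be its residue field, which is algebraically closed. For $\fp\subseteq\fq$, write $c|\fq$ for the reduction at $\fq$ of a point $c\in\HH(\kappa(\fp))$, or of a $V$-point $c$. If $L\subseteq V_\fq$ is a subfield, then any subfield of $\kappa(\fq)$ containing $L$ lifts to a subfield of $V_\fq$ containing $L$. To see this, lift a transcendence basis and take the algebraic closure.

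\begin{lem}
Let $V$ be as above, with fraction field $K$, and let $0=\fq_0\subsetneq\dots\subsetneq\fq_s$ be primes of $V$, the last one maximal. Let $c_i\in Y(\kappa(\fq_i))$ satisfy $c_{i-1}|\fq_i\leq c_i$. Let $L\subseteq K$ be algebraically closed, of finite transcendence degree over $\kk$, with $c_0\in Y(L)$. Then there are a family $g$ on an affine variety $X$ and a point $\xi\in X(V)$ such that
$$g(\xi|\fq_i)=c_i\quad(0\leq i\leq s),\qquad\td(L(\xi)/L)\leq e(c_0).$$
\end{lem}
\begin{proof}
We use induction on $\td(L/\kk)+e(c_0)+s$, which will drop by at least one at each step. If $s=0$, take the piece containing $c_0$ and $\xi=c_0$. Let $s>0$.

The case $\fq_1\cap L=0$ and $c_0|\fq_1=c_1$: Apply the induction hypothesis to $V/\fq_1$, the image of $L$ and the points $c_1,\dots,c_s$. This gives $X$, $g$ and $\xi_1\in X(V/\fq_1)$. Lift the field $L(\xi_1)$ into $V_{\fq_1}$ over $L$. The lift $\xi$ of $\xi_1$ has coordinates in $V$ and satisfies $g(\xi)=c_0$.

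In the other two cases we choose a nonzero $\epsilon\in\fq_1$, put $\fp=\sqrt{\epsilon V}$, and let $L_1\subseteq\kappa(\fp)$ be the residue field of $L$ at $\fp$. We also choose $c\in Y(\kappa(\fp))$ with $c_0|\fp\leq c$ and $c|\fq_1\leq c_1$, taking $c=c_1$ if $\fp=\fq_1$.

The case $\fq_1\cap L\neq0$: The valuation ring $V\cap L$ has finite rank. Take $\epsilon$ in its smallest nonzero prime, so that $L=(V\cap L)[\epsilon^{-1}]$ and $\td(L_1/\kk)<\td(L/\kk)$. If $\fp\neq\fq_1$, Lemma 2.2 for the valuation ring $(V/\fp)_{\fq_1}$ gives $c$. By Lemma 1.5(b),
$$\td(L_1(c)/L_1)+e(c)\leq e(c_0).$$

The case $\fq_1\cap L=0$ and $c_0|\fq_1<c_1$: Take any nonzero $\epsilon\in\fq_1$. Here $L_1\cong L$. Let $c$ be the image of $c_1$ under a lifting of $L(c_1)$ into $(V/\fp)_{\fq_1}$ over $L_1$. Then $c_0|\fp<c$, and Lemma 1.5(b) gives
$$\td(L_1(c)/L_1)+e(c)\leq e(c_0)-1.$$

In both cases the induction hypothesis applies to $V/\fp$, the algebraic closure of $L_1(c)$ and the points $c,c_1,\dots,c_s$, where $c$ is omitted if $\fp=\fq_1$. We obtain a family $g_1$ on $X_1$ and $\xi_1\in X_1(V/\fp)$. Let $L'\subseteq K$ be the algebraic closure of the field generated by $L$, $\epsilon$ and lifts of a transcendence basis of $L_1(c,\xi_1)$ over $L_1$. Then $\td(L'/L)\leq e(c_0)$ in both cases.

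Put $V'=V\cap L'$. We have $L\subseteq V'[\epsilon^{-1}]$, and $\xi_1$ has coordinates in $V'/\sqrt{\epsilon V'}$. So $c_0$ gives a morphism $\spec V'\to\HH_h$ which sends $\{\epsilon\neq0\}$ into a piece of $Y$. The pair $(\xi_1,c_0)$ sends the reduced scheme $\{\epsilon=0\}$ into the closed set $W_{g_1}$, because $c_0|\fp\leq c=g_1(\xi_1)$. These data descend to a finitely generated subalgebra $A\subseteq V'$ containing $\epsilon$. Thus on $X=\max A$, with $X'=\{\epsilon=0\}$, there are morphisms $\phi:X\to\HH_h$ and $\psi:X'\to X_1$ such that $\phi(X\setminus X')\subseteq Y$ and $\phi\leq g_1\psi$ on $X'$. Lemma 1.3(c) gives $g$, and $\xi$ is the inclusion $A\subseteq V$.
\end{proof}

Suppose now that $f_0$ is a dense family on an affine space. The image of a suitable dense open set is a constructible set with irreducible closure. Let $Y_0$ be a dense locally closed subvariety of that set, and put $d=\dim Y_0$. By continuity $P_{Y_0}=0$, so Lemma 1.5(a) gives
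\begin{equation}
d+e(P)\leq\GK R\qquad(P\in Y_0).
\end{equation}
Restricting to a general affine subspace, we assume that $f_0$ is defined on $\kk^d$ and sends its generic point to that of $Y_0$.

\begin{prop}
There are finitely many families $g_\alpha$ on smooth irreducible affine varieties $X_\alpha$ of dimensions $n_\alpha\leq\GK R$, with \'etale maps $u_\alpha:X_\alpha\to\kk^{n_\alpha}$ and nonconstant polynomials $F_\alpha$ on $\kk^{n_\alpha}$, such that the following hold for $\epsilon_\alpha=F_\alpha u_\alpha$.
\begin{itemize}
\item[(a)] The map $u_\alpha$ is an isomorphism of schemes from $\{\epsilon_\alpha=0\}$ onto $\{F_\alpha=0\}\setminus Z_\alpha$, where $Z_\alpha\subset\{F_\alpha=0\}$ is closed and has codimension at least two in $\kk^{n_\alpha}$.
\item[(b)] On $\{\epsilon_\alpha\neq0\}$ we have $g_\alpha=f_0\phi_\alpha$ for a smooth morphism $\phi_\alpha$ to $\kk^d$.
\item[(c)] Each specialization over $\KK$ is lifted by $f_0$, or by some $g_\alpha$ through an arc with center in $\{\epsilon_\alpha=0\}$.
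\end{itemize}
\end{prop}
\begin{proof}
Call a family {\it suitable} if its base is irreducible and affine of dimension at most $\GK R$, and it sends the generic point to that of $Y_0$. We first lift a given specialization $(a,b)$ over a valued field $K$ by a suitable family.

By Lemma 1.4, every point of $Y$ lies above a point of $\overline{Y_0}$. This persists over $K$, so there is $p\in\overline{Y_0}(K)$ with $p\leq a$. Let $K'$ be the algebraic closure of the function field of $Y_0\times\mathbb A^1$ over $K$. Choose a valuation ring $V_1\supseteq K$ of $K'$ with center $(p,0)$ and residue field $K$, and let $V'\subseteq V_1$ be the preimage of $V$. Apply Lemma 2.3 to $V'$, with $\fq_1$ the maximal ideal of $V_1$ and $\fq_2$ that of $V'$. Take for $c_0\in Y_0(K')$ the generic point, $c_1=a$, $c_2=b$, and for $L$ the algebraic closure of $\kk(c_0)$. Replace $X$ by the closure of the generic point of $\xi$. By (2.1) the family is suitable, and $\xi$ modulo $\fq_1$ lifts $(a,b)$.

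Being a specialization and being lifted by a given family are first order conditions on $(a,b)$. By the compactness theorem, finitely many suitable families lift all specializations over all valued fields.

Let $(X,g)$ be one of them. Pulling $g$ back along a proper surjection does not change the specializations that it lifts over $\KK$. After normalizing $X$ in a finite extension of $\kk(X)$, we may assume that $g=f_0\phi$ generically for a dominant rational map $\phi:X\dashrightarrow\kk^d$. We can also make $\phi$ separable. Let $F$ be the separable closure in $\kk(X)$ of the field generated by $\phi$ and a transcendence basis over $\kk(\phi)$. Then $X\to\max(\OO(X)\cap F)$ is a finite universal homeomorphism, so $g$ descends to a family on the target which lifts the same specializations. By \cite[Theorem 4.1]{dJ}, an irreducible variety over $\kk$ is the image of a smooth one under a proper generically \'etale morphism. So we may assume that $X$ is smooth, though no longer affine, and that on a dense open set $X^\circ$ the map $\phi$ is a smooth morphism with $g=f_0\phi$. A specialization lifted by an arc with center in $X^\circ$ is then lifted by $f_0$.

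Let $x\notin X^\circ$. Near $x$ choose a reduced hypersurface $D$ containing $X\setminus X^\circ$. Gabber's presentation lemma \cite[Theorem 3.1.1]{CHK} gives an affine neighborhood $U$ of $x$ and an \'etale map $u:U\to\kk^{\dim X}$ such that $u$ maps $D\cap U$ isomorphically onto a dense open subset of a hypersurface, and $D\cap U$ is the preimage of that hypersurface. Finitely many such $U$ cover $X\setminus X^\circ$. These are the $X_\alpha$.
\end{proof}

\section{Morphisms from affine spaces}

A morphism of smooth varieties is said to be {\it smoothly onto} if its restriction to its smooth locus is surjective. In characteristic zero the first lemma is known \cite{Ar1,Ku}. Its proof uses shears as in \cite{Wi}.

\begin{lem}
If $Z\subset\kk^n$ is closed of codimension at least two, then some morphism $\kk^M\to\kk^n\setminus Z$ is smoothly onto.
\end{lem}
\begin{proof}
Let $x\notin Z$. The directions of the lines joining $x$ to the projective closure of $Z$ form a proper closed set. For a vector $v$ in any other direction, $Z+\kk v$ is closed and misses $x$. So there is a polynomial $\varphi$, invariant under translation by $v$, which vanishes on $Z$ but not at $x$. The automorphisms $u\mapsto u+\lambda\varphi(u)v$, $\lambda\in\kk$, preserve $\kk^n\setminus Z$.

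Finitely many such flows $\theta_1,\dots,\theta_r$ have velocities spanning the tangent space at each point outside $Z$. Put $\Theta_\lambda=\theta_1(\lambda_1)\cdots\theta_r(\lambda_r)$. For each $x\notin Z$ the map $\lambda\mapsto\Theta_\lambda(x)$ is smooth at $0$, and the image of its smooth locus is a dense open set. Any two of these open sets meet. Hence, for a fixed $x_0\notin Z$, the map $(\lambda,\lambda')\mapsto\Theta_{\lambda'}^{-1}\Theta_\lambda(x_0)$ is smoothly onto.
\end{proof}

Kusakabe \cite{Ku} cuts the source of such a map down to one dimension more than the target, and Forstneri\v c \cite{Fo} reaches equal dimensions for complete subelliptic targets. We need the following version.

\begin{lem}
Let $\pi_i:U_i\to T_i$ be finitely many smooth surjective morphisms, where $U_i\subseteq\kk^M$ is open and $\dim T_i\leq N$, $N\geq1$. Then there is a morphism $\iota:\kk^N\to\kk^M$ such that every $\pi_i\iota:\iota^{-1}(U_i)\to T_i$ is smoothly onto.
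\end{lem}
\begin{proof}
A polynomial $\rho$ in one variable of degree at most $D$ fails to be smoothly onto $\kk$ only if some $\rho-a$ has no simple root. Such polynomials form a cone of dimension at most $D/2+2$. So for large $D$ there is a space $S$ of dimension $N+1$ of polynomials of degree at most $D$ vanishing at $0$, whose nonzero members are all smoothly onto.

Let $E$ be the vector space of polynomial maps $\kk^N\to\kk^M$ of degree at most $2D$, and let $\pi:U\to T$ be one of the $\pi_i$. Consider the pairs $(\iota,x)\in E\times T$ such that $\pi\iota$ is smooth at some point over $x$. They form an open set, being the image of the smooth locus of $(\iota,t)\mapsto(\iota,\pi\iota(t))$. Let $B$ be its complement and $B_x\subseteq E$ the fiber of $B$ over $x$.

The set $B_x$ is stable under $\iota(t)\mapsto\iota(\lambda t)$, $\lambda\in\kk^\times$. Hence each of its components contains a constant map $c$. Choose $\iota^*\notin B_x$ of degree at most two with $\iota^*(0)=c$; this only prescribes a value at $0$ and a $1$-jet at another point. The morphism
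$$S\longrightarrow E,\qquad\rho\mapsto\iota^*(\rho(t_1),\dots,\rho(t_N))$$
sends $0$ to $c$ and every other point outside $B_x$. Since $E$ is smooth, the component has codimension at least $N+1$. Therefore $\dim B<\dim E$, and a general $\iota\in E$ serves for all $i$.
\end{proof}

The last lemma is a form of Tougeron's implicit function theorem \cite{To}.

\begin{lem}
Let $X$ be a smooth affine variety with an \'etale map $u:X\to\kk^n$, let $\epsilon\in\OO(X)$, and let $\phi:\{\epsilon\neq0\}\to\kk^d$ be smooth. The following holds for all $m$ above a bound depending only on these data. Let $\Lambda=\kk[[t_1,\dots,t_N]]$, let $w\in\Lambda^d$, and let $\pi\in X(\Lambda)$ be such that $\varepsilon=\epsilon(\pi)$ is a nonzero nonunit. Then there is $\pi'\in X(\Lambda)$ with
$$\pi'\equiv\pi\pmod{\varepsilon^2},\qquad\phi(\pi')=\phi(\pi)+\varepsilon^mw.$$
\end{lem}
\begin{proof}
For $y\in\varepsilon^2\Lambda^n$ let $\pi+y$ be the point congruent to $\pi$ modulo $\varepsilon^2$ with $u$-coordinates $u(\pi)+y$. Choose $a$ with $\epsilon^a\phi$ regular on $X$. In the Taylor expansion of $\phi(\pi+y)$, the coefficients of degree $\nu$ lie in $\varepsilon^{-a-\nu}\Lambda^d$. Since $\phi$ is smooth, its Jacobian matrix has a right inverse $\epsilon^{-b}J$ with $J$ regular on $X$. For $m\geq a+2b+3$ and $y=\varepsilon^{m-b}J(\pi)\eta$ we get
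$$\phi(\pi+y)=\phi(\pi)+\varepsilon^m(\eta+\varepsilon Q(\eta)),$$
where $Q$ is a power series over $\Lambda$ whose coefficients tend to zero $\varepsilon$-adically. The equation $\eta=w-\varepsilon Q(\eta)$ is solved by iteration.
\end{proof}

\section{Primitive spectra as quotients of affine spaces}

\begin{thm}
For a positive integer $N\geq\GK R$ the following are equivalent.
\begin{itemize}
\item[(a)] Some family $f:\kk^N\to\prim R$ is a topological quotient map.
\item[(b)] $\prim R$ is bounded, and there is a dense family on some affine space.
\end{itemize}
In this case $f$ extends to a topological quotient map $\spec\kk[t_1,\dots,t_N]\to\spec R$.
\end{thm}
\begin{proof}
A surjective family has constructible image, and it is dense since $R$ is prime and Jacobson. So (a) implies (b). Assume (b), and take $f_0$ and the data of Proposition 2.4.

We first construct $f$. From $\prod_\alpha\kk^{n_\alpha}$ remove the preimages of the $Z_\alpha$ and the sets $\{F_\alpha=F_\beta=0\}$, $\alpha\neq\beta$. By Lemma 3.1 there is a morphism $\mu=(\mu_\alpha)$ from some $\kk^M$ smoothly onto what remains. Each $\mu_\alpha$ is smoothly onto $\kk^{n_\alpha}\setminus Z_\alpha$, and the polynomials $E_\alpha=F_\alpha\mu_\alpha$ are pairwise comaximal. By Proposition 2.4(a), $\mu_\alpha$ lifts to $X_\alpha$ on the scheme $\{E_\alpha=0\}$. Since $u_\alpha$ is \'etale, this lift extends to a morphism $\pi_\alpha$ from the formal neighborhood of $\{E_\alpha=0\}$ to $X_\alpha$ with $u_\alpha\pi_\alpha=\mu_\alpha$. In particular $\epsilon_\alpha\pi_\alpha=E_\alpha$.

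Choose $a$ such that all $\epsilon_\alpha^a\phi_\alpha$ are regular, and $m$ as in Lemma 3.3 for all $\alpha$. Put $E=\prod E_\alpha$. The Chinese remainder theorem gives a polynomial map $\Phi:\kk^M\to\kk^d$ with
$$\Phi\equiv(E/E_\alpha)^a\,(\epsilon_\alpha^a\phi_\alpha)\circ\pi_\alpha\pmod{E_\alpha^{m+a}}$$
for all $\alpha$. On $\kk^M\times\kk^d$, with coordinates $z$ on the second factor, set
$$\psi=E^{-a}\Phi+E^mz.$$
This is a smooth surjection from $\{E\neq0\}$ to $\kk^d$. By Lemma 3.2 there is $\iota:\kk^N\to\kk^M\times\kk^d$ such that $\psi\iota$ and all $\mu_\alpha\iota$ are smoothly onto. Define
$$f(t)=\begin{cases}f_0\psi\iota(t)&\text{if }E\iota(t)\neq0,\\
g_\alpha\pi_\alpha\iota(t)&\text{if }E_\alpha\iota(t)=0.\end{cases}$$

Next we describe $f$ near a point $t$ with $E_\alpha\iota(t)=0$. Let $\Lambda$ be the completed local ring of $\kk^N$ at $t$, let $\pi=\pi_\alpha\iota\in X_\alpha(\Lambda)$ and let $\varepsilon=E_\alpha\iota$. By the choice of $\Phi$ we have $\psi\iota\in\phi_\alpha(\pi)+\varepsilon^m\Lambda^d$. Lemma 3.3 gives $\pi'\equiv\pi$ modulo $\varepsilon^2$ with $\phi_\alpha(\pi')=\psi\iota$. Note that $\epsilon_\alpha(\pi')$ is a unit multiple of $\varepsilon$. Hence every arc $\xi$ with center $t$ satisfies
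\begin{equation}
f(\xi)=g_\alpha(\pi'\xi).
\end{equation}
This follows from Proposition 2.4(b) if $\varepsilon(\xi)\neq0$, and from $\pi'\xi=\pi\xi$ otherwise. By Lemma 1.3(b), $f$ is a family.

We claim that $f$ lifts every specialization over $\KK$. Those lifted by $f_0$ are lifted by $f$, because $\psi\iota$ is smoothly onto. Any other is lifted by an arc in some $X_\alpha$ with center $x\in\{\epsilon_\alpha=0\}$. Choose $t$ with $\mu_\alpha\iota(t)=u_\alpha(x)$ at which $\mu_\alpha\iota$ is smooth. Then $\pi$ sends $t$ to $x$ and has surjective differential there. So does $\pi'$, as $\pi'\equiv\pi$ modulo $\varepsilon^2$. Thus $\Lambda$ is, through $\pi'$, a power series ring over the completed local ring of $x$. The arc therefore has the form $\pi'\xi$, and the claim follows from (4.1).

In particular $f$ is surjective. Let $S\subseteq Y$ be such that $f^{-1}(S)$ is closed. Then $S=f(f^{-1}(S))$ is constructible. Let $P\in Y$ contain $P_S$. By Lemma 1.4 there is $p\in\overline S$ with $p\leq P$, and $p=\tilde c$ for some $c\in S(\KK)$. An arc lifting $(c,P)$ lies in $f^{-1}(S)$, hence so does its center. Thus $P\in S$, and $S$ is closed in the Jacobson topology. This proves (a).

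Finally, for a prime $\fp$ of $\kk[t_1,\dots,t_N]$ let $\hat f(\fp)$ be the intersection of the ideals $f(t)$ over the zeros $t$ of $\fp$. This is a continuous extension of $f$ with values in $\spec R$. If $P$ is prime, the primitive ideals containing it have intersection $P$, so some component of their preimage under $f$ is sent to $P$ by $\hat f$. Thus $\hat f$ is surjective. Suppose that $\hat f^{-1}(S)$ is closed. Then $S\cap Y=S'\cap Y$ for a closed set $S'\subseteq\spec R$. The closed sets $\hat f^{-1}(S)$ and $\hat f^{-1}(S')$ have the same closed points. Hence they are equal, and $S=S'$.
\end{proof}

For graded algebras a dense family is obtained by scaling, as for affine cones in \cite{Ar2}.

\begin{cor}
Let $R$ be connected graded. Then the conditions of Theorem 4.1 hold if and only if $\prim R$ is bounded and there is a morphism $\theta$ from an open subset of an affine space to some $\HH_h$ whose values are primitive ideals with zero intersection.
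\end{cor}
\begin{proof}
On a dense open set, a family becomes a morphism after composition with a power of the Frobenius map. This proves necessity.

Conversely, we may assume that $\theta$ is defined on $U=\{\delta\neq0\}\subseteq\kk^M$. Let $R_+$ be the augmentation ideal and $r^{(i)}$ the component of degree $i$ of $r\in R$. The closed subsets $\{p\ |\ p_m\subseteq R_+\}$ of $\HH_h$ decrease with $m$. So there is $m_0$ such that $p_{m_0}\subseteq R_+$ implies $p\leq R_+$. The element $1$ is a nowhere vanishing section of the bundle $R_{m_0}/\theta(t)_{m_0}$ over the affine variety $U$. Hence there is a linear form $\ell_t$ on $R_{m_0}$, regular in $t\in U$, which vanishes on $\theta(t)_{m_0}$ and has $\ell_t(1)=1$. Choose $j\geq1$ such that $\delta^{j-1}\ell$ is polynomial in $t$. On $\kk^M\times\kk$ put $\sigma=s\delta(t)^j$ and
$$f_0(t,s)=\begin{cases}\{r\ |\ \sum_i\sigma^ir^{(i)}\in\theta(t)\}&\text{if }\sigma\neq0,\\ R_+&\text{if }\sigma=0.\end{cases}$$
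The form $r\mapsto\sum_i\sigma^i\ell_t(r^{(i)})$ is polynomial in $(t,s)$. It vanishes on $f_0(t,s)_{m_0}$, and it is the augmentation where $\sigma=0$. So $\widetilde{f_0(\xi)}\leq R_+$ for every arc $\xi$ with center in $\{\sigma=0\}$. By Lemma 1.3(b), $f_0$ is a family, and it is dense.
\end{proof}

\begin{lem}
Suppose that each prime factor $A$ of $R$ has a regular element $c$ whose powers form an Ore set, such that
\begin{itemize}
\item[(i)] the primes of $A$ containing a power of $c$ have a nonzero intersection $\mathfrak a$;
\item[(ii)] $T=A[c^{-1}]$ has an affine central subalgebra $Z$ such that every ideal of $T$ is generated by its intersection with $Z$.
\end{itemize}
Then $\prim R$ is bounded. Moreover, for $A=R$ there is a morphism from a dense open subset of $\max Z$ to some $\HH_h$ whose values are primitive ideals with zero intersection.
\end{lem}
\begin{proof}
Fix $A$, and filter $M=AZ\subseteq T$ by the images of the $R_m\otimes Z$. The left module $T/M$ has an ascending filtration with factors $Mc^{-j-1}/Mc^{-j}\cong M/Mc$. By generic flatness there is a nonzero $z\in Z$ such that $\gr M$ and $M/Mc$ become projective over $Z[z^{-1}]$. By (ii) we may take $z\in T\mathfrak aT$.

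Let $\fm\in\max Z$ with $z\notin\fm$. Then $0\neq M/\fm M\subseteq T/\fm T$, so $\fm T$ is a maximal ideal of $T$. Its preimage $P_\fm$ in $R$ is the kernel of $R\to M/\fm M$. The projectivity of $\gr M$ shows that $\fm\mapsto P_\fm$ is a morphism to some $\HH_h$, and that the $P_\fm$ have zero intersection in $A$. The image of $P_\fm$ in $A$ is prime and does not contain $\mathfrak a$, while every larger prime contains a power of $c$, and hence contains $\mathfrak a$. Since $R$ is Jacobson, $P_\fm$ is primitive.

Conversely, let $Q$ be a primitive ideal of $A$ containing neither $\mathfrak a$ nor the nonzero ideal $zT\cap A$. Then $Q=QT\cap A$, and $T/QT$ lies in the quotient ring of $A/Q$, whose center is $\kk$. So $QT\cap Z$ is a maximal ideal $\fm$ with $z\notin\fm$, and $Q$ is the image of $P_\fm$. Thus the primitive ideals of $A$ outside a proper closed set lie in a constructible subset of $Y$. Noetherian induction shows that $Y$ is bounded.
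\end{proof}

\section{Quantized algebras}

\begin{cor}
Let $R$ be a prime connected graded algebra which is a finite module over its affine center, and suppose that the center is unirational of dimension $N\geq1$. Then $\prim R$ and $\spec R$ are topological quotients of $\kk^N$ and $\spec\kk[t_1,\dots,t_N]$.
\end{cor}
\begin{proof}
The algebra $R$ is strongly noetherian and $\GK R=N$. Each prime factor becomes an Azumaya algebra over an affine center after a nonzero central element is inverted \cite[13.7]{McRo}. So Lemma 4.3 and Corollary 4.2 apply.
\end{proof}

The center is rational when the quotient ring of $R$ is that of a quantum affine space. This is the case for quantum matrices at roots of unity \cite{Ha}.

Recall from \cite{LLR,GoYa} that a {\it quantum nilpotent algebra}, or CGL extension, of length $N$ is an iterated skew polynomial ring
$$R=\kk[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
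with a rational action of a torus $H$ such that the $x_j$ are eigenvectors, the $\delta_j$ are locally nilpotent, and each $\sigma_j$ (with $\sigma_1=\mathrm{id}$) is the restriction of an element of $H$ whose eigenvalue on $x_j$ is not a root of unity.

\begin{thm}
If $R$ is a quantum nilpotent algebra of length $N$, then $\prim R$ and $\spec R$ are topological quotients of $\kk^N$ and $\spec\kk[t_1,\dots,t_N]$.
\end{thm}
\begin{proof}
Giving the $x_j$ rapidly increasing degrees, we get an $H$-stable filtration for which $\gr R$ is a quantum affine $N$-space. So the standing assumptions hold, $\GK R=N$, the units of $R$ are scalars, and $H$ acts algebraically on each $\HH_h$.

We use the following results of Goodearl and Letzter \cite{GoLet1}, \cite[II.3--II.8]{BrGo}. There are finitely many $H$-primes. The primitive ideals $P$ with a given $H$-prime $\bigcap_{g\in H}gP$ form one $H$-orbit. The $H$-fixed central elements of the quotient ring of $R$ are scalars. In particular $Y$ is a finite union of orbits, and so it is bounded. It remains to find a dense family.

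By \cite{LLR}, every nonzero $H$-prime contains a homogeneous normal element generating a completely prime ideal. Up to scalars there are finitely many such elements $\pi_1,\dots,\pi_s$, and the localization $T$ at them is graded simple for the grading by the character group $X(H)$. By \cite[II.3]{BrGo}, the ideals of $T$ are generated by central elements, and the center has a basis of homogeneous units $z_\nu$ indexed by their degrees, which form a subgroup $\Lambda$ of $X(H)$. Let $v_i$ be the $\pi_i$-adic valuation of $T$. A unit of $T$ on which all $v_i$ vanish is a unit of $R$. So $\nu\mapsto(v_i(z_\nu))_i$ is an injective homomorphism on $\Lambda$.

Fix $P\in Y$ with $\bigcap_{g\in H}gP=0$, and scale the $z_\nu$ so that $PT$ is generated by the $z_\nu-1$. Choose an integer $n>0$ and cocharacters $\lambda_i$ of $H$ with $\langle\lambda_i,\nu\rangle=-nv_i(z_\nu)$ for $\nu\in\Lambda$. The resulting map $(\kk^\times)^s\to\operatorname{Hom}(\Lambda,\kk^\times)$ is surjective. Hence the ideals $\lambda_1(t_1)\cdots\lambda_s(t_s)P$ exhaust the orbit of $P$.

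Let $p_i=\lim_{t\to0}\lambda_i(t)P\in\HH$. We claim that $I(p_i)\neq R$. Otherwise $P$ contains an element $1+\sum r_\nu$, where $r_\nu\in R$ has degree $\nu$ and $\langle\lambda_i,\nu\rangle>0$. Since $PT$ is homogeneous for the grading by $X(H)/\Lambda$, we may assume that all $\nu$ lie in $\Lambda$. Then $1+\sum r_\nu z_\nu^{-1}$ is a homogeneous element of the proper ideal $PT$, so it is zero. This is impossible, because $v_i(r_\nu z_\nu^{-1})>0$ for each $\nu$.

Choose a primitive ideal $P_i\supseteq I(p_i)$. Let $U$ be the set of points of $\kk^s$ with at most one zero coordinate. Send $t\in U$ to $\prod_j\lambda_j(t_j)P$ if all $t_j\neq0$, and to $\prod_{j\neq i}\lambda_j(t_j)P_i$ if $t_i=0$. By Lemma 1.3(c) this is a dense family on $U$. By Lemma 3.1 it pulls back to a dense family on an affine space, and Theorem 4.1 applies.
\end{proof}

\begin{defn} \cite[Definition 1.1]{Hor}
Let $P=(p_i)$ and $Q=(q_i)$ be arbitrary elements of $(\kk^\times)^n$, and let $\Gamma=(\gamma_{ij})$ be multiplicatively skew-symmetric. The algebra $K_n=K_{n,\Gamma}^{P,Q}$ has generators $y_1,x_1,\dots,y_n,x_n$ and relations
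\[\begin{array}{lll}
y_iy_j=\gamma_{ij}y_jy_i,&x_iy_j=p_j\gamma_{ij}^{-1}y_jx_i&(i<j),\\
y_ix_j=q_i^{-1}\gamma_{ij}^{-1}x_jy_i,&x_ix_j=q_ip_j^{-1}\gamma_{ij}x_jx_i&(i<j),\\
x_iy_i=q_iy_ix_i+\Omega_{i-1}&&(\text{all }i),
\end{array}\]
where $\Omega_i=\sum_{j\leq i}(q_j-p_j)y_jx_j$ and $\Omega_0=0$. Unlike \cite{Hor} and \cite{Oh}, we allow $p_iq_i^{-1}$ to be a root of unity, including $1$.
\end{defn}

Say that two elements {\it skew-commute} if they commute up to a nonzero scalar. The relations give
$$\Omega_jy_i=\omega y_i\Omega_j,\qquad\Omega_jx_i=\omega^{-1}x_i\Omega_j,$$
where $\omega=q_i$ for $i\leq j$ and $\omega=p_i$ for $i>j$. It follows, for all parameters, that $K_n$ is an iterated skew polynomial ring in $y_1,x_1,\dots,y_n,x_n$. So it is a strongly noetherian connected graded domain of Gelfand--Kirillov dimension $2n$.

Put $[m]_i=\sum_{j=0}^{m-1}(q_i/p_i)^j$, and let $\ell_i\leq\infty$ be the least $m\geq1$ with $[m]_i=0$. By induction,
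\begin{equation}
\begin{aligned}
x_iy_i^m&=q_i^my_i^mx_i+p_i^{m-1}[m]_i\,y_i^{m-1}\Omega_{i-1},\\
x_i^my_i&=q_i^my_ix_i^m+[m]_i\,x_i^{m-1}\Omega_{i-1}.
\end{aligned}
\end{equation}
Thus the powers of $y_i$, and those of $x_i$, form Ore sets. In a prime factor each of these elements is therefore regular or nilpotent \cite[Chapter 10]{GoWa}. If $\ell_i<\infty$, then $y_i^{\ell_i}$ and $x_i^{\ell_i}$ are normal. Applying (5.1) to the least vanishing power gives the following fact.

\smallskip
$(*)$ If $w\in\{y_i,x_i\}$ is nilpotent in a prime factor in which $\Omega_{i-1}\neq0$, then $\ell_i<\infty$ and $w^{\ell_i}=0$ there.

\begin{lem}
Let $\mathcal T$ be the algebra with skew-commuting invertible generators $w_1,\dots,w_r$ and commuting generators $\vartheta_1,\dots,\vartheta_a$, $a\leq r$, subject to $w_i\vartheta_j=(\vartheta_j+\delta_{ij})w_i$. Then $\mathcal T$ has a central subalgebra $Z$, a polynomial ring over a Laurent polynomial ring, such that every ideal is generated by its intersection with $Z$.
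\end{lem}
\begin{proof}
We have $\mathcal T=\bigoplus_{\nu\in\mathbb Z^r}\kk[\vartheta]w^\nu$. The central monomials $w^\nu$ span a Laurent polynomial ring $Z_0$. The operators $\operatorname{ad}\vartheta_j$ and the conjugations by the $w_i$ commute and are locally finite, and each has a single eigenvalue on $\kk[\vartheta]w^\nu$. All these eigenvalues agree for $\nu$ and $\nu'$ exactly when $w^{\nu-\nu'}$ is central. So the joint generalized eigenspaces are the $Z_0[\vartheta]w^\nu$, and an ideal is generated by its intersection with $Z_0[\vartheta]$.

This intersection is stable under each translation $\vartheta_j\mapsto\vartheta_j+1$. In characteristic zero it is then stable under the $\partial/\partial\vartheta_j$, and so it is generated by elements of $Z=Z_0$. In characteristic $p$ it is generated, by Galois descent, by elements of $Z=Z_0[\vartheta_1^p-\vartheta_1,\dots,\vartheta_a^p-\vartheta_a]$.
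\end{proof}

\begin{thm}
Let $\kk$ be any algebraically closed field and let $P,Q,\Gamma$ be arbitrary. Then there is a topological quotient map
$$\spec\kk[y_1,x_1,\dots,y_n,x_n]\longrightarrow\spec K_{n,\Gamma}^{P,Q}$$
which restricts to a topological quotient map $\kk^{2n}\to\prim K_{n,\Gamma}^{P,Q}$.
\end{thm}
\begin{proof}
We verify the hypotheses of Lemma 4.3 for a prime factor $A$ of $K_n$. Form a list $W$ of elements of $A$, starting with the nonzero $\Omega_j$ and treating each index $i$ as follows.
\begin{itemize}
\item[(1)] If $\Omega_{i-1}=0$, then $y_i$ and $x_i$ are normal. Add those which are nonzero.
\item[(2)] If $\Omega_{i-1}\neq0$ and $y_i$ or $x_i$ is regular, add one regular element $w_i\in\{y_i,x_i\}$.
\item[(3)] If $\Omega_{i-1}\neq0$ and $y_i,x_i$ are both nilpotent, add nothing.
\end{itemize}
The members of $W$ are regular and skew-commute. Let $c$ be their product. Each generator of $A$ skew-commutes with all but at most one of them, so the powers of $c$ form an Ore set by (5.1). If $c$ is nilpotent modulo a prime of $A$, then so is a member of $W$. By $(*)$, that prime contains a normal member of $W$, or an element $w_i^{\ell_i}$ with $\ell_i<\infty$. These are finitely many nonzero normal elements, so condition (i) holds.

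In $T=A[c^{-1}]$, for $i$ of type (2) or (3), put $x_i'=\Omega_{i-1}^{-1}x_i$ and $\vartheta_i=y_ix_i'$. Then
$$x_i'y_i=q_ip_i^{-1}y_ix_i'+1,$$
and $\vartheta_i$ commutes with all $\Omega_j$ and with $y_j,x_j$ for $j\neq i$. Let $T'$ be the subalgebra generated by $W$, the inverses of its members, and the $\vartheta_i$ with $i$ of type (2) and $p_i=q_i$. For these $i$ we have $w_i\vartheta_i=(\vartheta_i\pm1)w_i$. So, after changing signs, $T'$ is a quotient of an algebra $\mathcal T$ as in Lemma 5.4. It contains $y_i$ and $x_i$ for every $i$ of type (1) or (2). For type (2) this follows from the definition of $\vartheta_i$ if $p_i=q_i$, and from $(q_i-p_i)y_ix_i=\Omega_i-\Omega_{i-1}$ otherwise.

Let $i$ have type (3) and put $\ell=\ell_i$. By $(*)$, $y_i^\ell=(x_i')^\ell=0$. The algebra defined by these two relations and the displayed one has dimension at most $\ell^2$, and it acts irreducibly on $\kk[y_i]/\langle y_i^\ell\rangle$. Hence $y_i$ and $x_i'$ generate an $\ell\times\ell$ matrix algebra $M_i$. In it $\vartheta_i$ has the distinct eigenvalues $[0]_i,\dots,[\ell-1]_i$, so $\kk[\vartheta_i]$ contains an idempotent $\mathbf e_i$ of rank one. It commutes with $T'$ and with the other $M_j$.

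Since the generators skew-commute, $T$ is the product of $T'$ and the $M_i$. For $\mathbf e=\prod\mathbf e_i$ we get $T\mathbf eT=T$ and $\mathbf eT\mathbf e=\mathbf eT'$. Thus $T$ is Morita equivalent to a quotient of $\mathcal T$. Morita equivalence preserves the center and the ideals, so Lemma 5.4 gives condition (ii). By Lemma 4.3, $\prim K_n$ is bounded.

Now let $A=K_n$. No index has type (3), and we take $w_i=y_i$. If $\Omega_{i-1}=0$ or $p_i=q_i$, then $\Omega_i$ equals $(q_i-p_i)y_ix_i$ or $\Omega_{i-1}$, and it can be dropped from $W$. What remains of $W$, together with the $\vartheta_i$, has $2n$ elements. The corresponding algebra $\mathcal T$ is a domain of Gelfand--Kirillov dimension $2n$ which maps onto $T\supseteq K_n$. By \cite[Proposition 3.15]{KrLe}, $\mathcal T\cong T$. Hence $\max Z$ is an open subset of an affine space, and Lemma 4.3 provides the morphism $\theta$ of Corollary 4.2. The result follows from Theorem 4.1 with $N=2n$.
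\end{proof}

\end{document}
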